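\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{\bf Sharp thresholds of diffusion phenomena for the wave equation
with general space-dependent damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
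{\footnotesize {\bf Abstract.}
We determine how much damping forces solutions of
$\pa_t^2u-\Delta u+a(x)\pa_tu=0$ in an exterior domain to be
asymptotic to solutions of $a(x)\pa_tv=\Delta v$.
The coefficient is measurable and polynomially bounded, and no symmetry
or asymptotic form is assumed.
The diffusion phenomenon occurs whenever $|x|a(x)/(\log|x|)^{3/2}\to\infty$,
and no weaker lower bound suffices, even for smooth bounded $a$.
The condition $|x|a(x)\to\infty$ is the exact threshold for the diffusion
phenomenon along a set of times of logarithmic density one.
The estimates behind these results, one of which is pointwise, hold in
every open set, for slowly decaying data, and with no restriction on the growth of $a$.
The main tool is an estimate for the heat semigroup at complex times
in which the weight is a negative power of an arbitrary positive solution.}
\end{quote}

\section{Introduction}

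Let $\Omega$ be an open subset of $\R^N$. We study real solutions of the damped wave equation
\begin{equation}\label{dw}
\begin{cases}
\pa_t^2u-\Delta u+a(x)\pa_tu=0, & x\in\Omega,\ t>0,\\
u(x,t)=0, & x\in\pa\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad \pa_tu(x,0)=u_1(x), & x\in\Omega,
\end{cases}
\end{equation}
and compare them for large $t$ with solutions of
\begin{equation}\label{heat}
\begin{cases}
a(x)\pa_tv-\Delta v=0, & x\in\Omega,\ t>0,\\
v(x,t)=0, & x\in\pa\Omega,\ t>0,\\
v(x,0)=u_0(x)+a(x)^{-1}u_1(x), & x\in\Omega.
\end{cases}
\end{equation}
Put $d\mu=a(x)\,dx$, and let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and the
inner product of $L^2_{d\mu}=L^2(\Omega,d\mu)$. By the diffusion phenomenon we mean
\begin{equation}\label{DP}
\|u(t)-v(t)\|=o(\|v(t)\|)\qquad(t\to\infty).
\end{equation}
Our aim is to find the weakest lower bound on $a$ that guarantees \eqref{DP}.

For $a\equiv1$ the subject goes back to the decay estimates of Matsumura \cite{Ma76};
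the comparison with the heat equation is due to \cite{Kar00,YaMi00,Ik02,Ni03,ChHa03},
among others. For variable $a$, Matsumura \cite{Ma77} proved that the energy decays
if $a\ge c\lr{x}^{-1}$, where $\lr{x}=(1+|x|^2)^{1/2}$, while Mochizuki \cite{Mo76}
proved that it need not decay if $a\le C\lr{x}^{-\alpha}$ with $\alpha>1$.
Decay rates were found by Todorova--Yordanov \cite{ToYo09} for $\alpha<1$ and by
Ikehata--Todorova--Yordanov \cite{ITY13} for $\alpha=1$.

Wakasugi \cite{Wa14} and Sobajima--Wakasugi \cite{SW16,SW17,SW18} then identified $v$
as the asymptotic profile for compactly supported data, under the assumption
\begin{equation}\label{power}
\lim_{|x|\to\infty}|x|^{\alpha}a(x)=a_0>0,\qquad \alpha<1.
\end{equation}
In \cite{SW19}, which is our starting point, they treated slowly decaying data for
$a=|x|^{-\alpha}$ by using self-similar solutions of the parabolic equation as weights.
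They later extended this method to \eqref{power} in \cite{SW21} and obtained higher order
expansions in \cite{SW23}. All these weights depend on the exact power behavior of $a$.

Less is known without \eqref{power}. The abstract results of
Radu--Todorova--Yordanov \cite{RTY16} and Nishiyama \cite{Nis16} concern uniformly positive
damping, as does the main decay theorem of Arnal--Gerhat--Royer--Siegl \cite{AGRS}.
Joly--Royer \cite{JR18} treated asymptotically periodic coefficients.
Kr\'ol--Latushkin--Tomilov \cite{KLT} allow bounded degenerate damping subject to resolvent
conditions. They stress the difference between \eqref{DP} and a mere upper bound for $u-v$,
and they prove \eqref{DP} for suitably constructed data.
To our knowledge, \eqref{DP} has been open even for nonnegative data in $C_c^\infty$ and
smooth $a$ with $\lr{x}^{-1/2}\le a\le1$. For such $a$ the norm $\|v(t)\|$ need not behave
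like a power of $t$, so one cannot proceed by comparing two decay rates.

The results above, together with Wirth's theory \cite{Wi07} of effective time-dependent
damping, suggest that the right condition is $|x|a(x)\to\infty$.
We show that this is true for most times and false for the full limit, and we find
the correct condition.

\begin{definition}
A function $b:[0,\infty)\to(0,1]$ is \emph{admissible} if $b$ is nonincreasing and
\[
\omega(r):=r\,b(r)
\]
is nondecreasing. Throughout the paper $b$ is admissible, and $a$ is measurable,
bounded on bounded sets, and satisfies $a(x)\ge b(|x|)$.
We write $a\in\mathcal A_b$ if in addition $a\le C\lr{x}^C$ for some $C$.
\end{definition}

By an exterior domain we mean a connected open set $\Omega\subset\R^N$, $N\ge2$, with
compact complement, smooth boundary and $0\notin\overline\Omega$. It carries a positive
harmonic function $h$ vanishing on $\pa\Omega$. This function is unique up to a constant
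factor and is $O(\log|x|)$ at infinity. We consider data with nonzero mass:
\begin{equation}\label{mass}
(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)\ \text{has bounded support},\qquad
\int_\Omega(au_0+u_1)h\,dx\ne0.
\end{equation}
Some such condition is needed, since $v$ may vanish identically while $u$ does not.
A set $S$ has logarithmic density one if $(\log T)^{-1}\int_{S\cap[1,T]}dt/t\to1$.
The main result is the following.

\begin{theorem}\label{main1}
Let $\Omega$ be an exterior domain and let $b$ be admissible.
\begin{itemize}
\item[\bf (i)] The relation \eqref{DP} holds for every $a\in\mathcal A_b$ and all data
\eqref{mass} if and only if
\begin{equation}\label{log32}
\lim_{r\to\infty}\frac{r\,b(r)}{(\log r)^{3/2}}=\infty.
\end{equation}
\item[\bf (ii)] The relation \eqref{DP} holds along some set of logarithmic density one,
for every $a\in\mathcal A_b$ and all data \eqref{mass}, if and only if
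\begin{equation}\label{eff}
\lim_{r\to\infty}r\,b(r)=\infty.
\end{equation}
\end{itemize}
In both cases the counterexample can be taken with $a$ smooth and bounded, $u_0=0$,
and any prescribed nonzero $u_1\in C_c^\infty(\Omega)$ with $u_1\ge0$.
\end{theorem}

\begin{remark}
Monotonicity of $b$ does not restrict the sufficient conditions. Suppose that $a$ is bounded
away from zero on bounded sets and $|x|a(x)\to\infty$. Then
\[
b(r)=\min\Big\{1,\ \inf_{x\in\Omega}a(x)\max\{1,|x|/r\}\Big\}
\]
is an admissible minorant satisfying \eqref{eff}. It satisfies \eqref{log32} if
$|x|a(x)/(\log|x|)^{3/2}\to\infty$.
\end{remark}

The positive assertions come from two theorems that hold in every open set $\Omega$,
with no growth condition on $a$, and for slowly decaying data.
Let $\mathcal V$ be the closure of $C_c^\infty(\Omega)$ in the norm
$(\|\nabla g\|_{L^2}^2+\|g\|^2)^{1/2}$. Let $L=a^{-1}\Delta$ be the nonpositive
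selfadjoint operator in $L^2_{d\mu}$ associated with the Dirichlet integral on $\mathcal V$.
We assume
\begin{equation}\label{data}
u_0\in\mathcal V,\qquad
\mathcal D^2:=\|u_0\|^2+\int_\Omega\frac{|\nabla u_0|^2+u_1^2}{b(|x|)}\,dx<\infty,
\end{equation}
and we set
\begin{gather*}
f=u_0+\frac{u_1}{a},\qquad F=|u_0|+\frac{|u_1|}{a},\qquad
v(t)=e^{tL}f,\qquad V(t)=e^{tL}F,\\
\mathcal T(r)^2=\int_{\Omega\cap\{|x|>r\}}
\Big(|\nabla u_0|^2+\frac{u_0^2}{|x|^2}+u_1^2\Big)\frac{dx}{b(|x|)}.
\end{gather*}
Note that $V=v$ for nonnegative data, and that \eqref{data} implies $\mathcal T(r)\to0$.

\begin{theorem}\label{main2}
Assume \eqref{data}. For $t\ge e$ and $k\ge\log t$, define $\rho$ and $\eta$ by
\[
\rho^2b(\rho)=kt,\qquad \eta=\frac{k^2}{t\,b(\rho)}=\frac{k^3}{\omega(\rho)^2}.
\]
If $\eta\le10^{-5}$, then there is $\mathcal R\in L^2_{d\mu}$ such that
\[
|u(x,t)-v(x,t)|\le C\eta\,V(x,t)+\mathcal R(x)\quad\text{a.e. in }\Omega,\qquad
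\|\mathcal R\|\le Ce^{-k}\mathcal D+C\mathcal T(\rho).
\]
The constant $C$ depends only on $N$.
\end{theorem}

\begin{remark}
Under \eqref{log32} we may take $k=K\log t$ with any $K\ge1$, and then $\eta\to0$.
If $a\ge\min\{1,|x|^{-\alpha}\}$ with $0\le\alpha<1$, then
$\eta=k^{\frac{4-\alpha}{2-\alpha}}t^{-\frac{2(1-\alpha)}{2-\alpha}}$.
If moreover $\int(|\nabla u_0|^2+u_1^2)|x|^\gamma dx<\infty$ in an exterior domain,
with $\gamma>\alpha$, then Hardy's inequality gives
$\mathcal T(\rho)=O(t^{-\frac{\gamma-\alpha}{2(2-\alpha)}})$.
This is the rate in \cite[Theorem 1.2]{SW19}.
\end{remark}

Under \eqref{eff} alone, $u-v$ is negligible with respect to every doubling majorant
of $\|V\|$, and this holds for the energy as well.

\begin{theorem}\label{main3}
Assume \eqref{eff} and \eqref{data}. Let $\Theta:[0,\infty)\to(0,\infty)$ be nonincreasing
with $\sup_t\Theta(t)/\Theta(2t)<\infty$. If $\|V(t)\|=O(\Theta(t))$ and
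$\mathcal T(t)=o(\Theta(t))$, then
\[
\|u(t)-v(t)\|+\sqrt t\,\Big(\|\nabla u(t)-\nabla v(t)\|_{L^2}+\|\pa_tu(t)\|_{L^2}\Big)
=o(\Theta(t))\qquad(t\to\infty).
\]
In particular, the energy of $u$ is $O(\Theta(t)^2/t)$.
\end{theorem}

For data that behave like a power of $|x|$ we obtain the following consequence of
Theorem \ref{main2}.

\begin{corollary}\label{coro}
Let $\R^N\setminus\Omega$ be bounded, and assume \eqref{log32} and \eqref{data}.
Suppose that $u_0,u_1\ge0$ and that, for some $s>0$ and all large $|x|$,
\[
C^{-1}|x|^{-s}\le u_0\le C|x|^{-s},\qquad |\nabla u_0|+u_1\le C|x|^{-s-1}.
\]
Then \eqref{DP} holds.
\end{corollary}

\begin{remark}
Here is a formal explanation of the exponent $3/2$. Let $a\approx\omega/|x|$ in a region
surrounded by much stronger damping, which acts as an absorbing wall. Then $\|v\|$ can decay
exponentially, at a rate $k/t$, until it has lost a factor $e^{-k}$ with $k\approx\log t$.
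With probability $e^{-k}$ the diffusion reaches the distance $kt/\omega$, where
$1/a\approx kt/\omega^2$. The neglected term $a^{-1}\pa_t^2v$ then produces a relative error
$t\cdot(kt/\omega^2)\cdot(k/t)^2=k^3/\omega^2$. Section 6 constructs a region in which this
happens.
\end{remark}

\begin{remark}
The method of \cite{SW19} rests on the monotonicity of $\int v^2\Phi^{-1}d\mu$ for a positive
solution $\Phi$ of the parabolic equation. We take the unknown function $V$ itself as the
weight, and we prove that
\[
\int_\Omega|e^{\zeta L}g|^p\,V(t)^{2-p}\,d\mu\le\int_\Omega|g|^pF^{2-p}\,d\mu
\qquad\text{for }p>2,\ \zeta\in\C,\ |\zeta-t|\le\frac{t}{5p}.
\]
With $p$ as large as $\log t$, this bounds time derivatives pointwise by $V$, without any
information on the heat kernel. The proof follows the complex-time heat flow technique of
Carbonaro--Dragi\v{c}evi\'c \cite{CD17}; see also \cite{LP95} for the unweighted case.
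We apply the inequality to about $\log t$ terms of an expansion of $u$. Expansions of this
type, to a fixed order, appear in \cite{RTY16,So21,SW23}, and resolvent methods for the
diffusion phenomenon appear in \cite{Nis16,JR18}.
\end{remark}

Section 2 contains the estimates for the heat semigroup, and Section 3 the weighted energy
estimates for \eqref{dw}. Section 4 deals with a model problem in which $1/a$ is replaced by
a bounded function. The positive results are proved in Section 5, and the counterexamples are
constructed in Section 6.

\section{Preliminaries}

We write $B_r=\{|x|<r\}$. We fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$ and
put $\chi_r=\chi(\cdot/r)$. The symbol $\|\cdot\|_{L^2}$ refers to Lebesgue measure.

\subsection{The semigroup generated by $a(x)^{-1}\Delta$}

The Dirichlet integral on $\mathcal V$ is a Dirichlet form, so $e^{tL}$ is positivity
preserving and contractive in $L^1_{d\mu}$ and $L^\infty$ (see \cite{FOT}).
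By the spectral theorem, $\|e^{tL}g\|$ is nonincreasing and log-convex in $t$, and
\begin{equation}\label{spec}
\begin{gathered}
t\|Le^{tL}g\|\le\|g\|,\qquad t\|\nabla e^{tL}g\|_{L^2}^2\le\|g\|^2,\\
\int_0^\infty\|\nabla e^{tL}g\|_{L^2}^2\,dt\le\|g\|^2,\qquad
\|e^{tL}g-g\|^2\le t\|\nabla g\|_{L^2}^2,
\end{gathered}
\end{equation}
where $g\in\mathcal V$ in the last inequality. We also need the usual Davies--Gaffney estimate.

\begin{lemma}\label{gaffney}
Let $\psi=(b(1)\lr{x})^{1/2}$. If $f$ has bounded support, then
\[
\|e^\psi v(t)\|^2+\int_0^t\|e^\psi\nabla v\|_{L^2}^2\,ds\le e^{4t}\|e^\psi f\|^2.
\]
\end{lemma}

\begin{proof}
We have $|\nabla\psi|^2\le b(1)/\lr{x}\le a$. With $\psi_n=\min\{\psi,n\}$, integration by
parts gives
\[
\frac{d}{dt}\|e^{\psi_n}v\|^2\le-\|e^{\psi_n}\nabla v\|_{L^2}^2+4\|e^{\psi_n}v\|^2.
\]
Apply Gronwall's inequality and let $n\to\infty$.
\end{proof}

\subsection{A weighted estimate at complex times}

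For $p>2$ define $\mathcal B(\xi,\sigma)=|\xi|^p\sigma^{2-p}$ on $\C\times(0,\infty)$.
Put $\mathcal B(0,0)=0$ and $\mathcal B(\xi,0)=\infty$ for $\xi\ne0$.
Then $\mathcal B$ is lower semicontinuous on $\C\times[0,\infty)$.

\begin{lemma}\label{key}
Let $p>2$ and $g,F\in L^2_{d\mu}$ with $F\ge0$. If $t>0$ and $|\zeta-t|\le t/(5p)$, then
\[
\int_\Omega\mathcal B(e^{\zeta L}g,e^{tL}F)\,d\mu\le\int_\Omega\mathcal B(g,F)\,d\mu.
\]
\end{lemma}

\begin{proof}
Write $\zeta=(1+\delta)t$. Identify $\C\times\R$ with Euclidean $\R^3$, and put
\begin{equation}\label{field}
G(\xi,\sigma)=\Big(p(1+\bar\delta)|\xi/\sigma|^{p-2}\xi,\ (2-p)|\xi/\sigma|^p\sigma\Big).
\end{equation}
By Lemma \ref{mono} in the Appendix, $(w-w')\cdot(G(w)-G(w'))\ge0$ and $w\cdot G(w)\ge0$
on $\C\times(0,\infty)$.

We first replace $L$ by the bounded operator $L_n=n(P-I)$, where $P=e^{L/n}$.
Choose a strictly positive $F_0\in L^2_{d\mu}$ and set
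$F'=\sum_{j\ge0}2^{-j}P^j(F+|g|+F_0)$. Then $PF'\le2F'$, so $P$ is bounded in the norm
$\|\cdot/F'\|_{L^\infty}$. For $\theta>0$ let
\[
w(s)=\big(e^{(1+\delta)sL_n}g,\ e^{sL_n}(F+\theta F')\big),\qquad 0\le s\le t.
\]
Then $|w|+|\pa_sw|\le CF'$, and the second component of $w$ is at least $e^{-ns}\theta F'$.
We may therefore differentiate under the integral sign:
\[
\frac{d}{ds}\int_\Omega\mathcal B(w)\,d\mu=-n\int_\Omega(I-P)w\cdot G(w)\,d\mu.
\]
Since $P$ is symmetric and sub-Markovian, there is a symmetric measure $\nu\ge0$ on
$\Omega\times\Omega$, with marginal $\nu_1\le\mu$, such that
$(Pg_1,g_2)=\iint g_1(x)g_2(y)\,d\nu$ for real $g_1,g_2$ \cite[Lemma 1.4.1]{FOT}.
Hence the last integral equals
\[
\frac12\iint\big(w(x)-w(y)\big)\cdot\big(G(w(x))-G(w(y))\big)\,d\nu
+\int_\Omega w\cdot G(w)\,d(\mu-\nu_1)\ge0.
\]
Thus $\int\mathcal B(w(t))\,d\mu\le\int\mathcal B(g,F+\theta F')\,d\mu\le\int\mathcal B(g,F)\,d\mu$.
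Let $\theta\to0$ and then $n\to\infty$. By the spectral theorem,
$w(t)\to(e^{\zeta L}g,e^{tL}F)$ in $L^2_{d\mu}$. Fatou's lemma, along a sequence converging
almost everywhere, gives the assertion.
\end{proof}

\subsection{Estimates for the terms of the Dyson series}

\begin{definition}
Let $\ep$ be a measurable function with $0\le\ep\le\tau$. For $\Re\zeta>0$ put
$W_0(\zeta)=e^{\zeta L}$ and
\[
W_j(\zeta)=\zeta^j\int e^{s_j\zeta L}\ep\,e^{s_{j-1}\zeta L}\cdots\ep\,e^{s_0\zeta L}\,
ds_1\cdots ds_j,
\]
where the integral is over $s_i\ge0$, $s_0+\dots+s_j=1$.
\end{definition}

These are the coefficients of the Dyson series
$e^{\zeta(L+\theta\ep)}=\sum_j\theta^jW_j(\zeta)$. They are holomorphic in $\zeta$, their
norms are at most $(\tau|\zeta|)^j/j!$, and
$W_j(\zeta+\zeta')=\sum_{i=0}^jW_{j-i}(\zeta)W_i(\zeta')$.

\begin{lemma}[Properties of $W_j$]\label{dyson}
Let $|g|\le F\in L^2_{d\mu}$, $V(t)=e^{tL}F$, $t>0$ and $j\ge0$.
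\begin{itemize}
\item[\bf (i)] $|W_j(t)g|\le(\tau t)^jV(t)/j!$.
\item[\bf (ii)] $\|\pa_t^nW_j(t)g\|\le C_{n,j}\,\tau^jt^{j-n}\|V(t/2)\|$ for $n\ge0$.
\item[\bf (iii)] For $n\ge1$ and $k\ge1$ there is $\mathcal R\ge0$ with
$\|\mathcal R\|\le e^{-k}\|F\|$ such that
\[
|\pa_t^nW_j(t)g|\le\frac{(2\tau t)^j}{j!}\Big(\frac{10e(n+k)}{t}\Big)^n\big(V(t)+\mathcal R\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (i)} follows from the positivity of $e^{tL}$.

{\bf (ii)} For $|\zeta-t|=t/4$, write $W_j(\zeta)=\sum_iW_{j-i}(\zeta-t/2)W_i(t/2)$.
By {\bf (i)} we get $\|W_j(\zeta)g\|\le C_j(\tau t)^j\|V(t/2)\|$. Now use Cauchy's formula.

{\bf (iii)} Take $p=2+2k/n$ and put
$[\varphi]_s=(\int\mathcal B(\varphi,V(s))\,d\mu)^{1/p}$.
This is a weighted $L^p$-norm with values in $[0,\infty]$. It is lower semicontinuous on
$L^2_{d\mu}$, so Minkowski's inequality applies to $L^2_{d\mu}$-valued integrals.
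Clearly $[g]_0\le\|F\|^{2/p}$ and $[\ep\varphi]_s\le\tau[\varphi]_s$.
For $|\zeta-t|\le t/(5p)$ and $s'\ge0$, Lemma \ref{key} with $V(s)$ in place of $F$ gives
$[e^{s'\zeta L}\varphi]_{s+s't}\le[\varphi]_s$. Therefore
\[
[W_j(\zeta)g]_t\le\frac{(2\tau t)^j}{j!}\|F\|^{2/p}.
\]
Since $n!(5p/t)^n\le(10(n+k)/t)^n$, Cauchy's formula yields
\[
\pa_t^nW_j(t)g=\frac{(2\tau t)^j}{j!}\Big(\frac{10(n+k)}{t}\Big)^n\varphi,
\qquad [\varphi]_t^p\le\|F\|^2.
\]
On the set $\{|\varphi|>e^nV(t)\}$ we have
$|\varphi|^2\le e^{-n(p-2)}\mathcal B(\varphi,V(t))=e^{-2k}\mathcal B(\varphi,V(t))$.
Let $\mathcal R=|\varphi|$ on this set and $\mathcal R=0$ elsewhere.
\end{proof}

\section{Weighted energy estimates}

For data in $H^1_0\times L^2$ with bounded support, \eqref{dw} has a unique solution in
$C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$, and it propagates with speed at most one.
Finite propagation speed then defines the solution for all data \eqref{data}.
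We put $e(u)=|\nabla u|^2+|\pa_tu|^2$ and $E(t)=\int_\Omega e(u)\,dx$.
For boundedly supported solutions and locally Lipschitz $\beta=\beta(x)$ we have
\begin{equation}\label{enid}
\frac{d}{dt}\int_\Omega\beta e(u)\,dx
=-2\int_\Omega a\beta|\pa_tu|^2dx-2\int_\Omega\pa_tu\,\nabla\beta\cdot\nabla u\,dx.
\end{equation}

\subsection{Estimates for slowly decaying initial data}

\begin{definition}
For $\rho>0$ put
\[
X_\rho(t)^2=\int_\Omega\frac{e(u)(x,t)}{b(\max\{|x|,\rho\})}\,dx.
\]
\end{definition}

The next lemma is a weighted form of the classical estimate for hyperbolic--parabolic
singular perturbations.

\begin{lemma}\label{energy1}
Assume \eqref{data} and put $y(t)=e^{tL}u_0$. If $0\le t\le\rho^2b(\rho)$, then
\[
X_\rho(t)^2+\|u(t)-y(t)\|^2+\|u(t)-v(t)\|^2
+\int_0^t\Big(\|\pa_tu\|_{L^2}^2+\|\nabla(u-y)\|_{L^2}^2\Big)ds\le CX_\rho(0)^2,
\]
where $C$ is an absolute constant.
\end{lemma}

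\begin{proof}
The data $\chi_R(u_0,u_1)$ converge to $(u_0,u_1)$ in the norm \eqref{data}, so we may assume
that the support is bounded. Put $T=\rho^2b(\rho)$ and $\beta=1/b(\max\{|x|,\rho\})$.
Admissibility gives $|\nabla\beta|\le\beta/|x|$ for $|x|>\rho$. Hence
\[
a\beta\ge1,\qquad|\nabla\beta|^2\le a\beta^2/T.
\]
By \eqref{enid} and Young's inequality,
\[
\frac{d}{dt}X_\rho^2\le-\int_\Omega a\beta|\pa_tu|^2dx+\frac1TX_\rho^2.
\]
The same computation applies to $\int\beta|\nabla y|^2dx$, after replacing $\beta$ by
$\min\{\beta,n\}$ and letting $n\to\infty$. Thus for $t\le T$,
\begin{equation}\label{en1}
X_\rho(t)^2+\int_0^t\big(\|\pa_tu\|_{L^2}^2+\|\pa_ty\|_{L^2}^2\big)\,ds\le CX_\rho(0)^2.
\end{equation}
The function $d=u-y$ satisfies $a\pa_td-\Delta d=-\pa_t^2u$ and $d(0)=0$. Therefore
\[
\frac{d}{dt}\Big[\|d\|^2+2\int_\Omega d\,\pa_tu\,dx\Big]+2\|\nabla d\|_{L^2}^2
=2\int_\Omega\pa_tu\,(\pa_tu-\pa_ty)\,dx.
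\]
Since $|2\int d\,\pa_tu\,dx|\le\frac12\|d\|^2+2X_\rho(t)^2$, the bounds for $u-y$ follow from
\eqref{en1}. Finally, $\|v-y\|\le\|u_1/a\|\le X_\rho(0)$.
\end{proof}

The approximation also shows that the class \eqref{data} is preserved in time and that $E$ is
nonincreasing. We shall split the data as $\chi_\rho(u_0,u_1)+(1-\chi_\rho)(u_0,u_1)$ and write
accordingly $u=u^{\rm in}+u^{\rm out}$ and $v=v^{\rm in}+v^{\rm out}$.
If $X_\rho^{\rm out}$ denotes $X_\rho$ for $u^{\rm out}$, then Lemma \ref{energy1} gives
\begin{equation}\label{out}
X_\rho^{\rm out}(t)+\|u^{\rm out}(t)-v^{\rm out}(t)\|\le C\mathcal T(\rho),
\qquad 0\le t\le\rho^2b(\rho).
\end{equation}

\subsection{Estimates for initial data with bounded support}

\begin{lemma}\label{energy2}
Let $\rho^2b(\rho)=kt$, and let the data be supported in $B_{2\rho}$. Then for $0\le s\le t$,
\[
\int_{|x|>32\rho}|\nabla u(s)|^2dx+\frac1t\int_{|x|>32\rho}|u(s)|^2d\mu\le e^{-12k}E(0).
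\]
\end{lemma}

\begin{proof}
Put $\psi=2k(\sqrt{|x|/\rho}-\sqrt2)_+$. For $|x|\ge\rho$ we have
$a\ge\omega(\rho)/|x|=kt/(\rho|x|)$, so $|\nabla\psi|^2\le ka/t$.
By \eqref{enid} with $\beta=e^{2\psi}$ and Gronwall's inequality,
\[
\int_\Omega e^{2\psi}e(u)(s)\,dx+\int_0^s\|e^\psi\pa_tu\|^2ds'\le e^{4k}E(0).
\]
For $|x|>32\rho$ we have $\psi\ge8k$ and $u(s)=\int_0^s\pa_tu\,ds'$. The assertion follows.
\end{proof}

\section{Expansion of solutions to a model problem}

In this section $\ep$ is measurable with $0<\inf\ep\le\ep\le\tau$, and $u$ solves
\begin{equation}\label{model}
\ep\,\pa_t^2u+\pa_tu-Lu=0,\qquad u(0)=u_0\in\mathcal V,\quad\pa_tu(0)=u_1\in L^2_{d\mu}.
\end{equation}
This is a wave equation with bounded damping in $L^2(\ep\,d\mu)$. Its energy
$E=\|\nabla u\|_{L^2}^2+(\ep\pa_tu,\pa_tu)$ satisfies $E'=-2\|\pa_tu\|^2$.
Here we put $f=u_0+\ep u_1$, let $F\in L^2_{d\mu}$ be any function with
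$F\ge|u_0|+\ep|u_1|$, and write $v=e^{tL}f$, $V=e^{tL}F$. Define $U_0=v$ and
\[
U_j(t)=(-1)^j\Big(\pa_t^{2j}W_j(t)f-\pa_t^{2j-1}W_{j-1}(t)[\ep u_0]\Big),\qquad j\ge1.
\]

In the proofs we may assume $\tau=1$. Indeed, replacing $(t,L,\ep)$ by
$(t/\tau,\tau L,\ep/\tau)$ preserves \eqref{model}, $f$, $U_j$ and Lemma \ref{dyson},
and it multiplies $E$ by $\tau$. With $\tau=1$, put
\[
Q_0(z)=(z-L)^{-1},\qquad Q(z)=(z^2\ep+z-L)^{-1}.
\]
Then $\|Q_0(z)\|\le\sqrt2/|z|$ for $|\arg z|\le3\pi/4$. Moreover,
\begin{equation}\label{res}
\|Q(z)\|\le3/|z|\quad\text{on }\Sigma=\{z\ne0:\ \Re z\ge-1/4,\ |\arg z|\le3\pi/4\}.
\end{equation}
To see this, let $q=((z^2\ep+z-L)g,g)$. If $\Re z>0$, then $\Re(q/z)\ge\|g\|^2$.
If $\Re z\ge-1/4$, then $|\Im q|\ge\frac12|\Im z|\,\|g\|^2$. The same bounds hold for the
adjoint, and \eqref{res} follows. The Laplace transform of $u$ is
\[
\hat u(z)=Q(z)(f+z\ep u_0).
\]

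For $t\ge4$, let $\Gamma$ consist of the arc $\{|z|=1/t,\ |\arg z|\le3\pi/4\}$ and the rays
$\{|z|\ge1/t,\ \arg z=\pm3\pi/4\}$. Let $\Gamma_0=\Gamma\cap\Sigma$, and let $\Gamma_1$ consist
of the two half-lines $\{\Re z=-1/4,\ |\Im z|\ge1/4\}$. All contours are oriented upward. Then
\begin{equation}\label{Wj}
W_j(t)=\frac1{2\pi i}\int_\Gamma e^{zt}Q_0(z)(\ep Q_0(z))^j\,dz.
\end{equation}

\subsection{Pointwise estimates}

\begin{proposition}\label{point}
Let $k\ge1$, $\eta=\tau k^2/t\le1/144$ and $n\in\{1,2\}$. Then
\[
\Big|u(t)-\sum_{j<n}U_j(t)\Big|\le C\eta^nV(t)+\mathcal R,\qquad
\|\mathcal R\|\le Ce^{-k}\big(\|F\|+\sqrt{\tau E(0)}\big),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $\tau=1$ and normalize $\|F\|+\sqrt{E(0)}=1$. Put $J=\lceil2k\rceil$.
Then $k\le t/12$ and $J\le3k\le t/4$. For $1\le j\le J$, Lemma \ref{dyson} {\bf (iii)} gives
\[
|U_j(t)|\le\frac{(C\eta)^j}{(j-1)!}\big(V(t)+\mathcal R_j\big),\qquad
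\|\mathcal R_j\|\le Ce^{-k}.
\]
Summing over $n\le j\le J$, we see that it suffices to prove
\begin{equation}\label{rem}
\Big\|u(t)-\sum_{j\le J}U_j(t)\Big\|\le C\big(2^{-J}+e^{-t/12}\big).
\end{equation}

We first claim that $\|\hat u(z)\|\le C/|z|$ on $\Sigma$. For $|z|\le1$ this follows from
\eqref{res}. For $|z|\ge1$ we have
\[
\|\nabla Q(\bar z)g\|_{L^2}^2\le\|g\|\,\|Q(\bar z)g\|+(|z|^2+|z|)\|Q(\bar z)g\|^2\le C\|g\|^2.
\]
By duality, $Q(z)L$ extends to $\mathcal V$ with $\|Q(z)Lu_0\|\le C\|\nabla u_0\|_{L^2}$.
The claim now follows from the identity $z^2Q\ep u_0=u_0-zQu_0+QLu_0$.

Apply Laplace inversion to $\int_0^su$, whose transform is $\hat u(z)/z$, and move the contour
to $\Gamma_0\cup\Gamma_1$. This shows that
\[
Z(s):=\int_0^su\,ds'-\frac1{2\pi i}\int_{\Gamma_0}e^{zs}\hat u(z)\frac{dz}z
\quad\text{satisfies}\quad\|Z(s)\|\le Ce^{-s/4}.
\]
The energy identity gives $\int_t^{t+1}\|Z''\|^2ds\le C$. Hence
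$\|Z'(t)\|\le C\delta^{-1}e^{-t/4}+C\sqrt\delta$ for $0<\delta\le1$. With $\delta=e^{-t/6}$,
\begin{equation}\label{low}
\Big\|u(t)-\frac1{2\pi i}\int_{\Gamma_0}e^{zt}\hat u(z)\,dz\Big\|\le Ce^{-t/12}.
\end{equation}

On $\Gamma_0$ we have $\|z^2\ep Q_0\|\le\sqrt2|z|\le1/2$. Therefore $\hat u=\sum_jY_j$ there,
where $Y_0=Q_0f$ and
\[
Y_j=Q_0(-z^2\ep Q_0)^jf+zQ_0(-z^2\ep Q_0)^{j-1}\ep u_0\qquad(j\ge1).
\]
On all of $\Gamma$ we have $\|Y_j\|\le3|z|^{-1}(\sqrt2|z|)^j$, and \eqref{Wj} gives
$U_j(t)=\frac1{2\pi i}\int_\Gamma e^{zt}Y_j\,dz$.
Since $\int_\Gamma|e^{zt}|\,|dz|/|z|\le C$, the terms with $j>J$ contribute at most $C2^{-J}$
to the integral in \eqref{low}. On $\Gamma\setminus\Gamma_0$ we have $z=(-1\pm i)s$ with
$s>1/4$, and $\sum_{j\le J}(2s)^j\le e^{2sJ}\le e^{st/2}$. So extending the integrals of the
terms with $j\le J$ from $\Gamma_0$ to $\Gamma$ costs at most $Ce^{-t/8}$.
This proves \eqref{rem}.
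\end{proof}

\subsection{Estimates for time averages}

If $t/\tau$ grows more slowly than $\log t$, the remainder in Proposition \ref{point} is too
large for our purpose. It disappears after averaging over a time interval of length $\tau$.
Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi=1$, and put
$\phi_\tau=\tau^{-1}\phi(\cdot/\tau)$.

\begin{proposition}\label{average}
For every integer $J\ge1$ and every $t\ge8\tau$,
\[
\big\|\big(\phi_\tau*(u-v)\big)(t)\big\|\le C_J\,\frac\tau t\,
\sup_{0<s\le t}\Big(\frac st\Big)^J\|V(s)\|.
\]
\end{proposition}

\begin{proof}
Let $\tau=1$ and denote the supremum by $M$. For $n\ge0$ put
\[
S_n(s)=\frac1{2\pi i}\int_{\Re z=1}e^{zs}z^n\hat\phi(z)Q(z)\,dz.
\]
The Laplace transform $\hat\phi$ decays rapidly in $\Re z\ge-1/4$. Hence $S_n$ is smooth,
vanishes for $s\le0$, and satisfies $S_n'=S_{n+1}$. For $s\ge4$ we move the contour to
$\Gamma_0\cup\Gamma_1$, with arc of radius $1/s$. By \eqref{res},
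\[
\|S_n(s)\|\le C_n(1+s)^{-n},\qquad s\ge0.
\]
Iterating $Q=Q_0-z^2Q\ep Q_0$, we obtain
\[
Q=\sum_{j\le J}(-z^2)^jQ_0(\ep Q_0)^j+(-z^2)^{J+1}Q\,\ep\,Q_0(\ep Q_0)^J.
\]
Put $g_0=f$ and $g_1=\ep u_0$, so that $|g_i|\le F$. Then
\[
(\phi*u)(t)=\sum_{i=0}^1\Big\{\sum_{j=0}^J(-1)^j\big(\phi*\pa_t^{2j+i}W_jg_i\big)(t)
+(-1)^{J+1}\int_0^tS_{2J+2+i}(t-s)\,\ep W_J(s)g_i\,ds\Big\}.
\]
The term with $i=j=0$ is $(\phi*v)(t)$. By Lemma \ref{dyson} {\bf (ii)}, the other terms of the
inner sums have norm at most $Ct^{-j-i}M\le CM/t$.

Consider the integral, and write $n=2J+2+i$. Lemma \ref{dyson} {\bf (i)} gives
$\|W_J(s)g_i\|\le t^JM$, so the part over $(0,t/2)$ is at most $Ct^{J+1-n}M$.
After $n-2$ integrations by parts, the part over $(t/2,t)$ becomes
\[
\sum_{l=0}^{n-3}S_{n-1-l}(t/2)\,\ep\,(\pa_t^lW_j)(t/2)g_i\Big|_{j=J}
+\int_{t/2}^tS_2(t-s)\,\ep\,\pa_s^{n-2}W_J(s)g_i\,ds.
\]
By Lemma \ref{dyson} {\bf (ii)}, its norm is at most $C(t^{J+1-n}+t^{J+2-n})M\le CM/t$.
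\end{proof}

\section{Diffusion phenomena}

\subsection{General open sets}

\begin{proof}[Proof of Theorem \ref{main2}]
Note that $\rho^2\ge kt\ge1$. Split the data at radius $\rho$. By \eqref{out}, it is enough to
treat $u^{\rm in}-v^{\rm in}$. The initial energy of $u^{\rm in}$ is at most $C\mathcal D^2$,
because $|\nabla\chi_\rho|^2\le Ca/(\rho^2b(\rho))\le Ca$. Put
\[
\tau=\frac{64}{b(\rho)},\qquad
\ep=\frac1a\ \text{ in }B_{64\rho},\qquad\ep=\tau\ \text{ elsewhere}.
\]
Since $b(64\rho)\ge b(\rho)/64$, we have $\ep\le\tau$. Also
$\tau(2k)^2/t=256\eta\le1/144$, and so $\tau\le t\le e^k$.
Let $\tilde u$ solve \eqref{model} with the data of $u^{\rm in}$.
Proposition \ref{point} with $n=1$ and $2k$ in place of $k$ gives
\[
|\tilde u(t)-v^{\rm in}(t)|\le C\eta V(t)+\mathcal R,\qquad
\|\mathcal R\|\le Ce^{-k}\mathcal D.
\]
The function $z=\chi_{32\rho}u^{\rm in}-\tilde u$ has zero data and satisfies
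\[
\ep\pa_t^2z+\pa_tz-Lz=g:=-a^{-1}\big(2\nabla\chi_{32\rho}\cdot\nabla u^{\rm in}
+u^{\rm in}\Delta\chi_{32\rho}\big).
\]
By Lemma \ref{energy2}, $\|g(s)\|\le Ct^{3/2}e^{-6k}\mathcal D$ for $s\le t$.
The energy identity gives $\int_0^t\|\pa_tz\|^2ds\le\int_0^t\|g\|^2ds$, and hence
$\|z(t)\|\le Ct^{5/2}e^{-6k}\mathcal D$. Lemma \ref{energy2} also gives
$\|(1-\chi_{32\rho})u^{\rm in}(t)\|\le Ct^{1/2}e^{-6k}\mathcal D$.
Thus $\|u^{\rm in}(t)-\tilde u(t)\|\le Ce^{-k}\mathcal D$, and the theorem follows.
\end{proof}

If \eqref{log32} holds and $k=K\log t$, then $\rho\ge\sqrt t$ and
$\eta\le K^3(\log t)^3/\omega(\sqrt t)^2\to0$. Consequently, for every $K\ge1$,
\begin{equation}\label{cons}
\|u(t)-v(t)\|\le o(\|V(t)\|)+Ct^{-K}\mathcal D+C\mathcal T(\rho).
\end{equation}

\begin{proof}[Proof of Corollary \ref{coro}]
Put $I(\rho)=\int_{|x|>\rho}b(|x|)|x|^{-2s}dx$, which is finite because $u_0\in L^2_{d\mu}$.
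Admissibility gives $I(\rho)\le CI(2\rho)$. Let $g=(1-\chi_\rho)u_0$. For large $t$,
\[
\mathcal T(\rho)^2\le\frac{CI(\rho)}{\omega(\rho)^2},\qquad\|g\|^2\ge cI(\rho),\qquad
t\|\nabla g\|_{L^2}^2\le\frac{Ct\,I(\rho)}{\rho^2b(\rho)}=\frac{CI(\rho)}k.
\]
By positivity and \eqref{spec}, $\|v(t)\|\ge\|e^{tL}g\|\ge cI(\rho)^{1/2}$.
Thus $\mathcal T(\rho)=o(\|v(t)\|)$. Moreover $I(\rho)\ge c\rho^{-2s}$ and $\rho\le t^2$ for
large $t$, so $\|v(t)\|\ge ct^{-2s}$. Since $V=v$, we conclude by \eqref{cons} with $K=2s+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $d=u-v$ and $X(t)=X_t(t)$. Let $t$ be large, and set $\tau=3/b(t)$, so that
$\tau/t=3/\omega(t)\to0$. Choose $J$ such that $\Theta(s)\le C(t/s)^J\Theta(t)$ whenever
$0<s\le t$.

Split the data at radius $\rho=t$. Up to time $t$, the solution $u^{\rm in}$ is supported in
$B_{3t}$. It therefore solves \eqref{model} with $\ep=1/a\le\tau$ in $B_{3t}$ and $\ep=\tau$
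elsewhere. Proposition \ref{average} and \eqref{out} give
\begin{equation}\label{st1}
\|(\phi_\tau*d)(t)\|=o(\Theta(t)).
\end{equation}
Since $u=u^{\rm out}$ outside $B_{3t}$, \eqref{out} also gives
\begin{equation}\label{st2}
X(t)^2\le\tau E(t)+C\mathcal T(t)^2.
\end{equation}

Next apply Lemma \ref{energy1} from the initial time $t/2$, with $\rho=t/2$ and
$y(s)=e^{(s-t/2)L}u(t/2)$. Since $d(s)=(u-y)(s)+e^{(s-t/2)L}d(t/2)$, the lemma and
\eqref{spec} yield
\begin{gather}
\|d(t)-d(s)\|\le CX(t/2)+C\frac\tau t\|d(t/2)\|\qquad(t-\tau\le s\le t),\label{st3}\\
\int_{t/2}^t\big(\|\pa_tu\|_{L^2}^2+\|\nabla d\|_{L^2}^2\big)\,ds
\le C\big(X(t/2)^2+\|d(t/2)\|^2\big).\label{st4}
\end{gather}
As $E$ is nonincreasing, \eqref{st4} and \eqref{spec} imply
\[
tE(t)\le C\big(X(t/2)^2+\|d(t/2)\|^2+\Theta(t)^2\big).
\]
Put $\alpha=\|d\|/\Theta$ and $\xi=X/\Theta$. From \eqref{st1}, \eqref{st3} and \eqref{st2}
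we obtain, with some constant $C_0$,
\[
\alpha(t)\le C_0\xi(t/2)+o(1)\big(1+\alpha(t/2)\big),\qquad
\xi(t)\le o(1)\big(1+\alpha(t/2)+\xi(t/2)\big).
\]
Hence the locally bounded function $Y=\alpha+4C_0\xi$ satisfies
$Y(t)\le\frac12Y(t/2)+o(1)$, and so $Y(t)\to0$. This proves the estimate for $\|d\|$.
It also shows that the right-hand side of \eqref{st4} is $o(\Theta(t)^2)$.

Fix $\delta\in(0,1/2)$. By \eqref{st4} there is $s\in[(1-\delta)t,t]$ such that
$\|\pa_tu(s)\|_{L^2}^2+\|\nabla d(s)\|_{L^2}^2=o(\Theta(t)^2/t)$.
On $[t/2,t]$ we have $\|\nabla v\|_{L^2}^2\le C\Theta(t)^2/t$,
$\|Lv\|\le C\Theta(t)/t$ and $\frac{d}{ds}\|\nabla v\|_{L^2}^2=-2\|Lv\|^2$. Therefore
\[
E(t)\le E(s)\le\|\nabla v(t)\|_{L^2}^2+(C\delta+o(1))\,\Theta(t)^2/t.
\]
Since $\delta$ is arbitrary, the remaining estimates follow from the identity
\[
\|\pa_tu\|_{L^2}^2+\|\nabla d\|_{L^2}^2=E-\|\nabla v\|_{L^2}^2+2(d,Lv).\qedhere
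\]
\end{proof}

\subsection{Exterior domains}

In the rest of the paper $\Omega$ is an exterior domain, and $\Omega_R=\Omega\cap B_R$.

\begin{lemma}\label{lower}
Let $a\in\mathcal A_b$ and assume \eqref{mass}.
\begin{itemize}
\item[\bf (i)] There is $K$ such that $\|v(t)\|\ge t^{-K}$ for large $t$.
\item[\bf (ii)] $\|V(t)\|\le C\|v(t)\|$ for large $t$.
\item[\bf (iii)] For $J\ge1$ put
\[
\mathcal G_J=\big\{t\ge1:\ \|V(s)\|\le(t/s)^J\|V(t)\|\ \text{ for all }1\le s\le t\big\}.
\]
The complement of $\mathcal G_J$ has upper logarithmic density at most $C/J$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (i)} Take $R=t^3$. We have $\frac{d}{ds}(v,\chi_Rh)=\int v\,\Delta(\chi_Rh)\,dx$, and
$\Delta(\chi_Rh)$ is supported in $R\le|x|\le2R$. By Lemma \ref{gaffney}, this derivative is
$O(R^Ce^{2t-c\sqrt R})$ for $s\le t$. Hence $(v(t),\chi_Rh)\to\int fh\,d\mu\ne0$.
On the other hand, $\|\chi_Rh\|$ is bounded by a power of $t$.

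{\bf (ii)} Put $y_t=V(2t)/\|V(t)\|^2$, so that $y_t\ge0$ and $(y_t,F)=1$. We claim that
\begin{equation}\label{ratio}
y_t\to\frac{h}{\int Fh\,d\mu}\quad\text{in }L^2(\Omega_R)\text{ for every }R.
\end{equation}
This suffices, because
\[
\frac{\|v(t)\|}{\|V(t)\|}\ge\frac{|(v(t),V(t))|}{\|V(t)\|^2}=|(f,y_t)|
\to\frac{|\int fh\,d\mu|}{\int Fh\,d\mu}>0.
\]

Let $R$ be large. Use {\bf (i)} and Lemma \ref{dyson} {\bf (iii)} with $j=0$, $n=1$ and
$k=(2K+1)\log t$. They give $\Delta y_t=q_ty_t+g_t$, where $q_t\to0$ in $L^\infty(\Omega_{2R})$
and $g_t\to0$ in $L^2(\Omega_{2R})$. Let $y_t'\in H^1_0(\Omega_{2R})$ solve
$(\Delta-q_t)y_t'=g_t$. Then $y_t'\to0$ in $H^1$. The function $y_t''=y_t-y_t'$ solves
$(\Delta-q_t)y_t''=0$, vanishes on $\pa\Omega$, and is nonnegative by the maximum principle.
Choose a compact set $S\subset\Omega_R$ with $\int_SF\,d\mu>0$.
For large $t$, the maximum principle and Harnack's inequality give
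\[
\sup_{\Omega_R}y_t''\le2\sup_{|x|=R}y_t''\le C_R\inf_Sy_t''
\le C_R\int_{\Omega_R}y_t''F\,d\mu\le C_R.
\]
By elliptic estimates, every sequence $t\to\infty$ has a subsequence along which $y_t$
converges in $H^1(\Omega_R)$ for every $R$. The limit is nonnegative, harmonic, and vanishes on
$\pa\Omega$, so it is a multiple of $h$. The normalization $(y_t,F)=1$ gives \eqref{ratio}.

{\bf (iii)} The function $\varphi(\sigma)=-\log\|V(e^\sigma)\|$ is nondecreasing, and it is
$O(1+\sigma)$ by {\bf (i)}. If $e^\sigma\notin\mathcal G_J$, then
$\varphi(\sigma)-\varphi(\sigma')>J(\sigma-\sigma')$ for some $\sigma'\in[0,\sigma)$.
By the Hardy--Littlewood maximal inequality for the measure $d\varphi$, the set of such
$\sigma$ in $[0,M]$ has measure at most $C(1+M)/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}: sufficiency]
For the data \eqref{mass}, $\mathcal T(r)=0$ for large $r$. Under \eqref{log32}, the relation
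\eqref{DP} follows from \eqref{cons} and Lemma \ref{lower} {\bf (i)}, {\bf (ii)}.

Under \eqref{eff}, put $\Theta(t)=\sup_{1\le s\le t}(s/t)^J\|V(s)\|$ for $t\ge1$, and extend
$\Theta$ as a constant to $[0,1]$. This function is nonincreasing, satisfies
$\Theta(t)\le2^J\Theta(2t)$, and equals $\|V\|$ on $\mathcal G_J$.
Theorem \ref{main3} and Lemma \ref{lower} {\bf (ii)} give \eqref{DP} along each
$\mathcal G_J$. By Lemma \ref{lower} {\bf (iii)}, the set
$\{t:\|u(t)-v(t)\|>\|v(t)\|/n\}$ therefore has logarithmic density zero for every $n$.
Remove from $[1,\infty)$ the part of the $n$-th set lying in $[T_n,T_{n+1})$, where $T_n$
increases fast enough. What remains has logarithmic density one, and \eqref{DP} holds along it.
\end{proof}

\section{Optimality of the thresholds}

Fix $u_0=0$ and a nonzero $u_1\in C_c^\infty(\Omega)$ with $u_1\ge0$. Then \eqref{mass} holds
and $V=v$. Since $N\ge2$, we have $\int g^2|x|^{-1}dx\le C\|g\|_{L^2}\|\nabla g\|_{L^2}$ on
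$\R^N$. Applying this to $\chi_rg$ and using Poincar\'e's inequality, we get
\begin{equation}\label{hardy}
\int_{B_r}\frac{g^2}{|x|}\,dx\le Cr\int_{B_{2r}}|\nabla g|^2dx
+\frac Cr\int_{B_{2r}\setminus B_r}g^2dx.
\end{equation}

\subsection{The case where $rb(r)$ is bounded}

\begin{proof}[Proof of Theorem \ref{main1} {\bf (ii)}: necessity]
Suppose $\omega\le\lambda$, and take $a=\lambda/|x|\in\mathcal A_b$. Fix $J$ so that
$\mathcal G_J$ has positive lower logarithmic density. Let $t$ be large with
$t/2\in\mathcal G_J$. By \eqref{spec},
\[
t\|\nabla v(t/2)\|_{L^2}^2\le4\|v(t/4)\|^2\le4^{J+1}\|v(t/2)\|^2.
\]
Hence \eqref{hardy} with $r=\delta t$, for a small fixed $\delta$, gives
\[
\|v(t)\|^2\le\|v(t/2)\|^2\le C\int_{|x|>\delta t}v(t/2)^2d\mu.
\]
If $|x|\ge2t$, then on the ball of radius $\frac14\sqrt{t|x|}$ about $x$ the equation becomes
uniformly parabolic when this radius and $t$ are taken as units of length and time.
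The parabolic Harnack inequality gives $v(x,t/2)\le Cv(x,t)$.
Scaling both length and time by $t$, it also gives
\[
\sup_{\delta t\le|x|\le2t}v(t/2)\le C\inf_{2t\le|x|\le3t}v(t).
\]
Since $u(t)=0$ for $|x|\ge2t$, we conclude that
\[
\|v(t)\|^2\le C\int_{|x|>2t}v(t)^2d\mu\le C\|u(t)-v(t)\|^2.
\]
Every set of logarithmic density one contains arbitrarily large $t$ with
$t/2\in\mathcal G_J$. So \eqref{DP} fails along it.
\end{proof}

\subsection{The case where $\liminf rb(r)/(\log r)^{3/2}<\infty$}

Let $\mathcal C$ be the class of smooth functions $a:\R^N\to(0,1]$ that equal $1$ outside a
bounded set. We first produce a failure of \eqref{DP} at one large scale.

\begin{proposition}\label{onescale}
There are $K_0,c_0>0$, depending only on $N$, with the following property.
Let $K\ge K_0$ and $a_0\in\mathcal C$. Let $R$ be sufficiently large and put
$\lambda=K(\log R)^{3/2}$. Then there are $a\in\mathcal C$ and $t_*\ge R$ such that
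\[
a=a_0\ \text{ for }|x|\le\lambda,\qquad a\ge\frac\lambda{|x|}\ \text{ for }|x|\ge\lambda,
\qquad a=1\ \text{ for }|x|\ge R,
\]
and $\|u(t_*)-v(t_*)\|>c_0K^{-2}\|v(t_*)\|$.
\end{proposition}

\begin{proof}
Let $\delta=\delta(N)\in(0,1)$ be chosen in Step 4, and put
\[
m=\delta\log R,\quad\ell=\frac R{m^3},\quad\tau=\frac R\lambda,\quad
\kappa=\frac{m^2}{\lambda R},\quad T=\frac m\kappa,\quad A=R^{-\frac{N-1}2}.
\]
All statements below are for $R$ sufficiently large. In particular $T\ge R$, and any fixed
constant times a power of $\log R$ is at most $e^m$.
The constants $c$, $C$, $c_1$, $C_1$ depend only on $N$, while $C'$ may also depend on
$\Omega$, $u_1$ and $a_0$. Consider the convex set
\[
D=\big\{(x_1,x')\in\R\times\R^{N-1}:\ -\ell<x_1<R/2,\ \ |x'|<\ell^{1/3}(x_1+\ell)^{2/3}\big\}.
\]
It satisfies $B_{\ell/2}\subset D\subset B_{2R/3}\cap\{|x'|<R/m\}$.
Choose $a\in\mathcal C$ with $a=a_0$ for $|x|\le\lambda$ and $a\ge\lambda/|x|$ for
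$|x|\ge\lambda$, such that
\[
a\le\frac{2\lambda}{|x|}\ \text{ in }D,\qquad
a=\frac\lambda{|x|}\ \text{ in }D\setminus B_{4\lambda},\qquad
a=1\ \text{ if }\operatorname{dist}(x,D)\ge1.
\]
Then $\ep:=1/a$ satisfies $1\le\ep\le\tau$, so \eqref{dw} is of the form \eqref{model}.
Also $\mu(D\cap\Omega)\le C\lambda R^{N-1}$, and $f=u_1/a_0$ does not depend on $R$.

For $\theta\ge0$ put $v^\theta(t)=e^{t(L-\theta\ep)}f$. Let $v_D$ and $v_D^\theta$ be the
analogues of $v$ and $v^\theta$ in $D\cap\Omega$, with zero boundary values, extended by zero.

\medskip\noindent
{\it Step 1: the bottom of the spectrum in $D$.}
For $g\in H^1_0(D\cap\Omega)$, Poincar\'e's inequality on the cross sections gives
\[
\|\nabla g\|_{L^2}^2\ge c\int\ell^{-2/3}(|x|+\ell)^{-4/3}g^2dx.
\]
Combine this with \eqref{hardy} for $r=\ell$. Since $a\le2\lambda/|x|$ and
$\ell^{2/3}R^{1/3}=R/m^2$, we obtain, for every $\Lambda\ge0$ and $\theta=\Lambda\kappa/\tau$,
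\begin{equation}\label{form}
\|\nabla g\|_{L^2}^2+\theta(\ep g,g)\ge
\kappa\int\Big[c_1\Big(\frac R{|x|+\ell}\Big)^{1/3}+\frac{\Lambda|x|}{2R}\Big]g^2d\mu.
\end{equation}
The bracket is at least $c_1$. Since $\ell/R\to0$, it exceeds any prescribed constant if first
$\Lambda$ and then $R$ are taken large.

\medskip\noindent
{\it Step 2: upper bounds.}
Let $G_\Omega$ be the Dirichlet Green operator of $-\Delta$ in $\Omega$. For large $|x|$,
\[
\int_0^\infty v\,dt=\lim_{\sigma\downarrow0}(\sigma a-\Delta)^{-1}u_1
\le G_\Omega u_1\le C'|x|^{2-N}.
\]
In the annulus $\ell/8<|x|<\ell/2$, extend $v$ by zero to $t<0$. In the variables $x/\ell$ and
$t/(\lambda\ell)$ it solves the fixed equation $\pa_tv=|x|\Delta v$. The local
$L^1$--$L^\infty$ estimate gives $v\le C'(\lambda\ell)^{-1}\ell^{2-N}$ on $|x|=\ell/4$.
By the maximum principle,
\begin{equation}\label{sup}
v(x,t)\le C'\ell^{1-N}\qquad(|x|\ge\ell/4,\ t>0).
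\end{equation}
In $\Omega_{\ell/4}$ we then have $v\le v_B+C'\ell^{1-N}$, where $v_B$ is the solution in
$\Omega_{\ell/4}$ with zero boundary values. By \eqref{hardy},
$\|v_B(T)\|\le e^{-cT/(\lambda\ell)}\|f\|=e^{-cm^2}\|f\|\le A$. Hence
\begin{equation}\label{upT}
\|v_D^\theta(T)\|\le\|v_D(T)\|\le A+C'\ell^{1-N}\mu(D\cap\Omega)^{1/2}\le Ae^m.
\end{equation}

Next we show that the complement of $D$ acts as an absorbing wall. Let $x_0\notin D$.
By convexity there is an affine function $\sigma$ with $|\nabla\sigma|=1$, $\sigma(x_0)=1$ and
$\sigma\ge1$ on $D$. Then $a=1$ where $\sigma\le0$, and $\sigma\ge\ell/4$ on
$\overline{B_{\ell/4}}$. Put $\gamma(s)=e^s$ for $s\le0$ and $\gamma(s)=1+s$ for $s\ge0$.
The positive function
\[
Z(x,t)=e^{t/T}\gamma\big(\sigma(x)/\sqrt T\big)
\]
satisfies $a\pa_tZ\ge\Delta Z$, and $Z\ge\ell/(4\sqrt T)$ on $|x|=\ell/4$.
By \eqref{sup} and comparison in $|x|>\ell/4$,
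\[
v(x_0,t)\le C'\ell^{-N}\sqrt T\,e^{t/T}.
\]
By the maximum principle in $D\cap\Omega$, the same bound holds for $v-v_D$ in all of $\Omega$,
and $0\le v^\theta-v_D^\theta\le v-v_D$. Also $\int v\,d\mu\le\int u_1\,dx$, and
$\ell^{-N}\sqrt T$ equals $A^2R^{-1/2}$ up to a constant and a power of $\log R$.
Therefore, for every fixed $M$,
\begin{equation}\label{wall}
\|v^\theta(t)-v_D^\theta(t)\|\le\|v(t)-v_D(t)\|\le AR^{-1/5}\qquad(0\le t\le MT).
\end{equation}

\medskip\noindent
{\it Step 3: a lower bound.}
Let $B^*$ be the ball of radius $r_*=R/(10m)$ centered at $(R/4,0)$. The concentric ball
$2B^*$ lies in $D\cap\Omega$. Let $\varphi\in H^1_0(D\cap\Omega)$ solve
$-\Delta\varphi=r_*^{-2}\mathbf 1_{B^*}$. Comparison in $2B^*$ gives $\varphi\ge c$ on
$\frac32B^*$, and comparison in the cylinder $|x'|<10r_*$ gives $\varphi\le C$.
On $B^*$ we have $\kappa a\ge m^2/R^2$. Hence $-\Delta\varphi\le C\kappa a\varphi$, and so
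\[
(v_D(t),\varphi)\ge e^{-C\kappa t}\int u_1\varphi\,dx,\qquad
\|\varphi\|^2\le C\lambda R^{N-1}.
\]
For $\ell/4\le s\le R/4-\frac32r_*$, the function $\varphi$ is positive and harmonic in the
ball of radius $c\ell^{1/3}s^{2/3}$ centered at $(s,0)$. Thus $\frac32B^*$ is joined to every
point of the sphere $|x|=\ell/4$ by a Harnack chain whose length is at most
\[
C+C\int_0^R\ell^{-1/3}s^{-2/3}ds\le Cm.
\]
So $\varphi\ge e^{-Cm}$ on this sphere. By the maximum principle,
$\varphi\ge e^{-Cm}h/(C'\log R)$ in $\Omega_{\ell/4}$. It follows that
\begin{equation}\label{lowT}
\|v(sT)\|\ge\|v_D(sT)\|\ge Ae^{-C_1ms}\qquad(s\ge1).
\end{equation}

\medskip\noindent
{\it Step 4: choice of constants.}
Choose $\Lambda$ so that the bracket in \eqref{form} is at least $2C_1+3$, and let
$\theta=\Lambda\kappa/\tau$. Choose $M>3$ with $c_1(M+1)/2\ge2+3C_1$. Then choose $\delta$ so
small that
\[
R^{-1/5}\le e^{-(c_1M+3C_1+2)m}.
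\]
The numbers $\Lambda$, $M$ and $\delta$ depend only on $N$.
By \eqref{form}, \eqref{upT}, \eqref{wall} and \eqref{lowT},
\begin{gather}
\|v^\theta(2T)\|\le2Ae^{-(2C_1+2)m}\le e^{-m}\|v(2T)\|,\label{kill}\\
\|v(MT)\|\le2Ae^{m-c_1m(M-1)}\le e^{-c_1m(M-3)/2}\|v(3T)\|.\notag
\end{gather}
The second inequality and the log-convexity of $\|v\|$ imply
\begin{equation}\label{expdec}
\|v(t)\|\le e^{-c_1\kappa(t-2T)/2}\|v(2T)\|\qquad(2T\le t\le3T).
\end{equation}
Put $k=(N+1)\log R$. Since $\|v(3T)\|\ge AR^{-1/5}$, we have
\begin{equation}\label{negl}
e^{-k}\big(\|f\|+\sqrt{\tau E(0)}\big)=o(\|v(3T)\|)\qquad(R\to\infty).
\end{equation}

\medskip\noindent
{\it Step 5: the first correction is not small.}
Put $w(t)=W_1(t)f$. Since $u_0=0$, we have $U_1=-w''$. The function
$\Phi(\vartheta)=(v^\vartheta(2T),v(2T))$ is completely monotone on $[0,\infty)$, because the
coefficients of the Dyson series about any $\vartheta$ are positive operators. Hence $\Phi$ is
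log-convex. As $\Phi'(0)=-(w(2T),v(2T))$, \eqref{kill} gives
\[
\frac{\|w(2T)\|}{\|v(2T)\|}\ge-\frac{\Phi'(0)}{\Phi(0)}
\ge\frac1\theta\log\frac{\Phi(0)}{\Phi(\theta)}\ge\frac m\theta=\frac{\tau T}\Lambda.
\]
On the other hand, by Taylor's formula,
\[
w(2T)=w(3T)-Tw'(3T)+\int_{2T}^{3T}(t-2T)w''(t)\,dt.
\]
By Lemma \ref{dyson} {\bf (i)}, {\bf (iii)}, \eqref{negl} and \eqref{expdec}, the first two
terms on the right have norm at most
\[
C\tau Tke^{-c_1m/2}\|v(2T)\|=o(\tau T)\|v(2T)\|.
\]
Let $t_*$ maximize $\|w''\|/\|v\|$ on $[2T,3T]$. By \eqref{expdec}, the integral has norm at
most $4(c_1\kappa)^{-2}\|v(2T)\|\,\|w''(t_*)\|/\|v(t_*)\|$.
Since $\tau T\kappa^2=m^3/\lambda^2=\delta^3K^{-2}$, we obtain
\[
\|U_1(t_*)\|\ge3c_0K^{-2}\|v(t_*)\|,\qquad c_0:=\frac{c_1^2\delta^3}{24\Lambda}.
\]
Finally, $\tau k^2/t_*\le k^2m/\lambda^2\le(N+1)^2K^{-2}$. For $K$ large,
Proposition \ref{point} with $n=2$ and \eqref{negl} give
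\[
\|u(t_*)-v(t_*)-U_1(t_*)\|\le\big(CK^{-4}+o(1)\big)\|v(t_*)\|.
\]
If $K_0$ is so large that also $CK_0^{-2}\le c_0$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} {\bf (i)}: necessity]
If \eqref{log32} fails, there is $K\ge K_0$ such that $\omega(R)\le K(\log R)^{3/2}$ for
arbitrarily large $R$. Start from $a_0\equiv1$ and apply Proposition \ref{onescale} repeatedly,
with such radii $R_1<R_2<\cdots$. We obtain $a_n\in\mathcal C$, numbers $\lambda_n\to\infty$
and times $t_n\ge R_n$, with $a_{n+1}=a_n$ for $|x|\le\lambda_{n+1}$.
For $|x|\le R_n$ we have $\omega(|x|)\le\lambda_n$, so $a_n\ge b(|x|)$ by induction.
The limit $a$ is smooth and satisfies $b(|x|)\le a\le1$.

It remains to choose $R_{n+1}$ so large that the strict inequality at time $t_n$ persists.
Let $a$ be any coefficient with $b(|x|)\le a\le1$ that equals $a_n$ in $B_{2r}$.
For large $r$, the two solutions of \eqref{dw} coincide up to time $t_n$ and are supported
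in $B_r$. Let $v$ and $v_n$ be the two solutions of \eqref{heat}. By Lemma \ref{gaffney}, their
norms outside $B_r$ are $O(e^{-c\sqrt r})$ up to time $t_n$, and so are the norms of their
gradients in $L^2(\{|x|>r\}\times(0,t_n))$. These bounds are uniform in $a$.
The function $\chi_r(v-v_n)$ has zero initial value and solves the parabolic equation with a
source that involves only these quantities. By Duhamel's formula it tends to zero at time $t_n$
as $r\to\infty$, uniformly in $a$. Hence the radii can be chosen so that the limit coefficient
satisfies
\[
\|u(t_n)-v(t_n)\|\ge c_0K^{-2}\|v(t_n)\|\qquad\text{for all }n.
\]
Thus \eqref{DP} fails.
\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We verify the elementary inequality used in Lemma \ref{key}.

\begin{lemma}\label{mono}
Let $p>2$ and $|\delta|\le1/(5p)$, and define $G$ by \eqref{field}.
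Then for all $w,w'\in\C\times(0,\infty)$,
\[
(w-w')\cdot(G(w)-G(w'))\ge0,\qquad w\cdot G(w)\ge0.
\]
\end{lemma}

\begin{proof}
The map $G$ is $C^1$ on a convex set. For the first inequality it is therefore enough to show
$\dot w\cdot DG(w)\dot w\ge0$. By continuity and invariance under rotations of $\xi$, we may
assume $w=(r\sigma,\sigma)$ with $r>0$. Write $\dot w=(x+iy,\ z/r)$ and $q=(p-2)(x-z)$.
The derivative of $|\xi/\sigma|$ in the direction $\dot w$ is $(x-z)/\sigma$. Hence
\[
r^{2-p}\,\dot w\cdot DG(w)\dot w
=p\Re\big[(1+\delta)(x+iy)(x-iy+q)\big]-(p-2)z\big(z+p(x-z)\big).
\]
For $\delta=0$ the right-hand side equals
\[
2x^2+2xq+\frac{p-1}{p-2}\,q^2+py^2\ge\frac13(x^2+y^2+q^2).
\]
The term containing $\delta$ has modulus at most
$\frac32p|\delta|(x^2+y^2+q^2)\le\frac3{10}(x^2+y^2+q^2)$. This proves the first inequality.
The second follows by taking $w'=2w$, since $G(2w)=2G(w)$.
\end{proof}

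\begin{thebibliography}{99}

\bibitem{AGRS}
A. Arnal, B. Gerhat, J. Royer, P. Siegl,
Semigroup decay for the wave equation with unbounded damping,
arXiv:2603.21805.

\bibitem{CD17}
A. Carbonaro, O. Dragi\v{c}evi\'c,
Functional calculus for generators of symmetric contraction semigroups,
\emph{Duke Math. J.} {\bf 166} (2017), 937--974.

\bibitem{ChHa03}
R. Chill, A. Haraux,
An optimal estimate for the difference of solutions of two abstract evolution equations,
\emph{J. Differential Equations} {\bf 193} (2003), 385--395.

\bibitem{FOT}
M. Fukushima, Y. Oshima, M. Takeda,
``Dirichlet forms and symmetric Markov processes,'' 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{Ik02}
R. Ikehata,
Diffusion phenomenon for linear dissipative wave equations in an exterior domain,
\emph{J. Differential Equations} {\bf 186} (2002), 633--651.

\bibitem{ITY13}
R. Ikehata, G. Todorova, B. Yordanov,
Optimal decay rate of the energy for wave equations with critical potential,
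\emph{J. Math. Soc. Japan} {\bf 65} (2013), 183--236.

\bibitem{JR18}
R. Joly, J. Royer,
Energy decay and diffusion phenomenon for the asymptotically periodic damped wave equation,
\emph{J. Math. Soc. Japan} {\bf 70} (2018), 1375--1418.

\bibitem{Kar00}
G. Karch,
Selfsimilar profiles in large time asymptotics of solutions to damped wave equations,
\emph{Studia Math.} {\bf 143} (2000), 175--197.

\bibitem{KLT}
S. Kr\'ol, Y. Latushkin, Y. Tomilov,
Diffusion phenomena for evolution equations,
arXiv:2611.14951.

\bibitem{LP95}
V. A. Liskevich, M. A. Perelmuter,
Analyticity of submarkovian semigroups,
\emph{Proc. Amer. Math. Soc.} {\bf 123} (1995), 1097--1104.

\bibitem{Ma76}
A. Matsumura,
On the asymptotic behavior of solutions of semi-linear wave equations,
\emph{Publ. Res. Inst. Math. Sci.} {\bf 12} (1976), 169--189.

\bibitem{Ma77}
A. Matsumura,
Energy decay of solutions of dissipative wave equations,
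\emph{Proc. Japan Acad. Ser. A} {\bf 53} (1977), 232--236.

\bibitem{Mo76}
K. Mochizuki,
Scattering theory for wave equations with dissipative terms,
\emph{Publ. Res. Inst. Math. Sci.} {\bf 12} (1976), 383--390.

\bibitem{Ni03}
K. Nishihara,
$L^p$-$L^q$ estimates of solutions to the damped wave equation in 3-dimensional space and
their application,
\emph{Math. Z.} {\bf 244} (2003), 631--649.

\bibitem{Nis16}
H. Nishiyama,
Remarks on the asymptotic behavior of the solution to damped wave equations,
\emph{J. Differential Equations} {\bf 261} (2016), 3893--3940.

\bibitem{RTY16}
P. Radu, G. Todorova, B. Yordanov,
The generalized diffusion phenomenon and applications,
\emph{SIAM J. Math. Anal.} {\bf 48} (2016), 174--203.

\bibitem{So21}
M. Sobajima,
Higher order asymptotic expansion of solutions to abstract linear hyperbolic equations,
\emph{Math. Ann.} {\bf 380} (2021), 1--19.

\bibitem{SW16}
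M. Sobajima, Y. Wakasugi,
Diffusion phenomena for the wave equation with space-dependent damping in an exterior domain,
\emph{J. Differential Equations} {\bf 261} (2016), 5690--5718.

\bibitem{SW17}
M. Sobajima, Y. Wakasugi,
Remarks on an elliptic problem arising in weighted energy estimates for wave equations with
space-dependent damping term in an exterior domain,
\emph{AIMS Mathematics} {\bf 2} (2017), 1--15.

\bibitem{SW18}
M. Sobajima, Y. Wakasugi,
Diffusion phenomena for the wave equation with space-dependent damping term growing at infinity,
\emph{Adv. Differential Equations} {\bf 23} (2018), 581--614.

\bibitem{SW19}
M. Sobajima, Y. Wakasugi,
Weighted energy estimates for wave equation with space-dependent damping term for slowly
decaying initial data,
\emph{Commun. Contemp. Math.} {\bf 21} (2019), 1850035; arXiv:1706.08311.

\bibitem{SW21}
M. Sobajima, Y. Wakasugi,
Supersolutions for parabolic equations with unbounded diffusion and its applications to some
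classes of parabolic and hyperbolic equations,
arXiv:1907.08992; published in \emph{J. Math. Soc. Japan} {\bf 73} (2021).

\bibitem{SW23}
M. Sobajima, Y. Wakasugi,
Asymptotic expansion of solutions to the wave equation with space-dependent damping,
\emph{Asymptot. Anal.} {\bf 134} (2023), 241--279; arXiv:2203.06360.

\bibitem{ToYo09}
G. Todorova, B. Yordanov,
Weighted $L^2$-estimates for dissipative wave equations with variable coefficients,
\emph{J. Differential Equations} {\bf 246} (2009), 4497--4518.

\bibitem{Wa14}
Y. Wakasugi,
On diffusion phenomena for the linear wave equation with space-dependent damping,
\emph{J. Hyperbolic Differ. Equ.} {\bf 11} (2014), 795--819.

\bibitem{Wi07}
J. Wirth,
Wave equations with time-dependent dissipation II. Effective dissipation,
\emph{J. Differential Equations} {\bf 232} (2007), 74--103.

\bibitem{YaMi00}
H. Yang, A. Milani,
On the diffusion phenomenon of quasilinear hyperbolic waves,
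\emph{Bull. Sci. Math.} {\bf 124} (2000), 415--433.

\end{thebibliography}
\end{document}
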